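\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\enpf}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf An insertion algorithm for sums of random matrices\\[3pt]
and the positivity of $\beta$-addition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In [O'Connell (2003)] the eigenvalues of a Gaussian Hermitian matrix plus a
fixed matrix were constructed, without using matrices, by a continuous form of
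Robinson--Schensted insertion. For a general value of Dyson's parameter $\beta$
there are no matrices. The `law' of the eigenvalues of a sum is then only known
to be a distribution, and it is conjectured to be a probability measure. We
introduce an insertion algorithm driven by independent Dirichlet variables and
use it to show that, for every $\beta>0$ and any two spectra, each eigenvalue of
the sum has a true probability law. It follows that the high-temperature
convolution, which interpolates between classical and free convolution,
preserves positivity. This was left open by Benaych-Georges, Cuenca and Gorin
and by Mergny and Potters. For the joint law of the eigenvalues we prove the
conjecture in two cases: when one spectrum is narrower than the gaps of the
other (for all $\beta$, and for all finite reflection groups), and for
perturbations of rank two when $\beta\ge1$. The joint law in general remains
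open.
\end{abstract}

\section{Introduction and summary}

For $n\ge2$ and $a,b\in\R^n$, let $A$ and $B$ be independent Hermitian matrices,
chosen uniformly among those with eigenvalues $a$ and $b$ respectively. Put
$\theta=\beta/2=\frac12$, $1$ or $2$ according as the entries are real, complex
or quaternionic. The law $\mu_{a,b}$ of the eigenvalues $c$ of $A+B$, listed in
random order, is characterised by
\begin{equation}\label{def}
\mu_{a,b}[J(\cdot,x)]=J(a,x)J(b,x),\qquad x\in\C^n,
\end{equation}
where $J(a,x)=\E\exp\sum_iA_{ii}x_i$ is the multivariate Bessel function.

The function $J$ is defined for every $\theta>0$; we recall how in Section 3.
There is always a unique compactly supported, permutation-invariant distribution
$\mu_{a,b}$ which satisfies (\ref{def}) \cite{dejeu2,trimeche}. The following
conjecture is due to R\"osler \cite{rosler}, in the setting of reflection
groups, and was put in its present form by Gorin and Marcus \cite{gm}. It is the
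continuous counterpart of Stanley's positivity conjecture for products of Jack
polynomials \cite{stanley}.

\begin{conj}\label{conj}
For every $\theta>0$, $\mu_{a,b}$ is a probability measure.
\end{conj}

Apart from the three matrix cases, this is known when $b$ has rank one (see
\cite{fr}) and in the limits $\theta\to0$ and $\theta\to\infty$ \cite{gm}. In
the second limit it is Walsh's theorem on real-rooted polynomials \cite{walsh}.
A related compact problem with $n=3$ is treated in \cite{bz}.

For $\theta=1$ the eigenvalues of a sum can be produced with no reference to
matrices. In \cite{oc}, O'Connell showed that a continuous version of the
Robinson--Schensted algorithm turns a Brownian motion with drift $b$ into a
process which, at time one, has the law of the eigenvalues of a GUE matrix plus
$\diag(b)$. He also observed that this law is symmetric in the drifts, although
the algorithm is not. Two arbitrary spectra are covered by the path model of
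\cite{bbo,littelmann}.

In this paper we give a construction of this kind for all $\theta>0$. Given a
level $z$, we insert the numbers $z-b_1,\ldots,z-b_n$ one after another into the
row $a$. This generates a random triangular array, from which we read off an
integer $N(z)\in\{0,\ldots,n\}$. We will show that $N(z)$ is distributed as the
number of eigenvalues above $z$. As in \cite{oc}, the law of the output does not
depend on the order of the inputs, and here this symmetry is the source of
positivity. Write $c_{(k)}$ for the $k$th largest entry of $c$.

\begin{theorem}\label{main}
Let $\theta>0$ and $a,b\in\R^n$. There are probability measures
$\nu_1,\ldots,\nu_n$ on $[\min a+\min b,\ \max a+\max b]$ with the following
properties, in which $z$ is any real number not of the form $a_i+b_j$.
\begin{itemize}
\item[(i)] For smooth $\varphi$,
$\mu_{a,b}[\sum_i\varphi(c_i)]=\sum_k\int\varphi\,d\nu_k$.
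\item[(ii)] $\nu_k$ is the law of $c_{(k)}$ under $\mu_{a,b}$, in this sense:
the function
$$s\mapsto\mu_{a,b}\Big[1_{\{c_{(k)}>z\}}\prod_i|z-c_i|^s\Big],$$
which is defined for large $\re s$, extends holomorphically to $\re s>0$ and
tends to $\nu_k(z,\infty)$ as $s\downarrow0$.
\item[(iii)] $\nu_k(z,\infty)=\Prob(N(z)\ge k)$, and $\nu_k$ is stochastically
increasing in each $a_i$ and each $b_j$.
\end{itemize}
\end{theorem}

The factor $\prod|z-c_i|^s$ is needed only because $\mu_{a,b}$ is not known to
be a measure. Whenever it is a finite signed measure, (ii) says that the
marginal of $c_{(k)}$ is $\nu_k$.

Theorem \ref{main} settles the positivity problem in the high-temperature limit
$n\theta\to\gamma\in(0,\infty)$. For a compactly supported probability measure
$\sigma$ on $\R$, let $M_\sigma$ be the mean of a Dirichlet process with
parameter $\gamma\sigma$. Its law is determined by the identity \cite{cr}
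\begin{equation}\label{mk}
\E(z-M_\sigma)^{-\gamma}=\exp\Big(-\gamma\int\log(z-t)\,\sigma(dt)\Big),
\qquad z\mbox{ large.}
\end{equation}
The $\gamma$-convolution of \cite{bcg,mp} is the operation on moment sequences
which corresponds to adding independent copies of these means. It tends to
classical convolution as $\gamma\to0$ and to free convolution as
$\gamma\to\infty$. Both papers leave open whether its output is the moment
sequence of a probability measure.

\begin{theorem}\label{high}
Let $\gamma>0$, and let $\sigma,\tau$ be compactly supported probability
measures. There is a unique compactly supported probability measure
$\sigma\boxplus_\gamma\tau$ such that $M_{\sigma\boxplus_\gamma\tau}$ has the
law of the independent sum $M_\sigma+M_\tau$. In each argument,
$\boxplus_\gamma$ is increasing for the stochastic order and $1$-Lipschitz for
the Kolmogorov distance. It therefore extends to a commutative and associative
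operation on all probability measures on $\R$.
\end{theorem}

We do not prove Conjecture \ref{conj} in full, because the algorithm deals with
one level $z$ at a time. For the joint law we have the following result, which
rests on two further constructions.

\begin{theorem}\label{joint}
$\mu_{a,b}$ is a probability measure in each of the following cases:
\begin{itemize}
\item[(i)] $\theta>0$ and $|a_i-a_j|\ge\max b-\min b$ for all $i\ne j$;
\item[(ii)] $\theta\ge\frac12$ and all but at most two entries of $b$ are equal.
\end{itemize}
\end{theorem}

One step of our algorithm is Laguerre's polar derivative, taken with the random
weights of Dixon and Anderson \cite{anderson}. The idea of iterating polar
derivatives comes from the classical proofs of the theorems of Grace and Walsh.
The analogue of Theorem \ref{high} on the unit circle is a known theorem of
geometric function theory \cite{rusch,rss}; see Section 10.

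The paper is arranged as follows. Section 2 defines the algorithm, Section 3
relates it to $J$, and Section 4 works out the case $n=2$. Theorem \ref{main} is
proved in Sections 5 and 6, and Theorem \ref{high} in Section 7. Sections 8 and
9 contain the two parts of Theorem \ref{joint}. Some remarks are collected in
Section 10.

{\em Notation:} For a vector $x$, $\tr x=\sum_ix_i$ and $\|x\|=\max_i|x_i|$.
Expressions such as $z-b$ and $1/y$ are read coordinatewise. The open upper
half-plane is $\HH$, and logarithms and powers take their principal values. A
{\em Dirichlet vector} is $g/\tr g$, where the $g_i$ are independent
Gamma$(\theta)$ variables.

\section{The insertion algorithm}

Let $x\in\C^m$ and $y\in\C$, and let $w$ be a Dirichlet vector of length $m$. To
{\em insert} $y$ into the row $x$, form the polynomial
\begin{equation}\label{step}
q(u)=\sum_{i=1}^mw_i\,(y-x_i)\prod_{j\ne i}(u-x_j)
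=d\prod_{j=1}^{m-1}(u-x'_j),
\qquad d=y-\sum_iw_ix_i .
\end{equation}
We call $d$ the {\em pivot} and $x'$ the new row. As $w$ is exchangeable, the
order in which a row is listed has no effect on laws. Note that
\begin{equation}\label{qy}
d\prod_j(y-x'_j)=\prod_i(y-x_i).
\end{equation}
If $x$ is real and $y>\max x$, then $x'$ interlaces with $x$.

Now let $a,y\in\C^n$. Starting from $x^{(0)}=a$, insert $y_j$ into $x^{(j-1)}$
to obtain a pivot $d_j$ and a row $x^{(j)}$, for $j=1,\ldots,n$, using
independent weights at each step. The rows have lengths $n,n-1,\ldots,0$. The
last letter enters only through the last pivot:
\begin{equation}\label{last}
d_n=y_n-x^{(n-1)} .
\end{equation}
Set $D=d_1\cdots d_n$. When $a$ and $y$ are real, let $N$ be the number of
negative pivots. We write $D(z)$ and $N(z)$ in the case $y=z-b$. Say that
$(a,y)$ is {\em regular} if $a_i\ne y_j$ for all $i,j$.

The next four lemmas are proved in the appendix.

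\begin{lemma}\label{reg}
If $(a,y)$ is regular, then almost surely no pivot vanishes, and
$$|D|\le2^{n^2}\prod_i(1+|a_i|)(1+|y_i|).$$
On the regular set, the law of $(d_1,\ldots,d_n)$ is weakly continuous in $y$.
\end{lemma}

\begin{lemma}\label{real}
Let $(a,y)$ be real and regular. Almost surely the array is real, and
$d_1,\ldots,d_n$ are the pivots of Gaussian elimination applied to
$\diag(y)-A$, for some real symmetric $A$ with eigenvalues $a$. The matrix $A$
depends on the weights and on $y$.
\end{lemma}

By Sylvester's law of inertia, $N(z)$ is then the number of eigenvalues of
$A+\diag(b)$ above $z$. In particular, $N(z)=0$ for $z>\max a+\max b$, and
$N(z)=n$ for $z<\min a+\min b$.

\begin{lemma}\label{lag}
Suppose that a closed half-plane $K$ contains every $a_i$ and no $y_j$. Then,
whatever the weights, the whole array lies in $K$, and $d_j\in y_j-K$.
\end{lemma}

For $0\le\phi\le\pi/2$, let $\D_\phi$ be the set of $(a,y)\in\C^{2n}$ with
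$$\max_i\re(e^{-{\rm i}\phi}a_i)<\min_j\re(e^{-{\rm i}\phi}y_j).$$
These sets are open and convex and have a point in common, so their union $\D$
is connected. On $\D$ the pivots avoid $(-\infty,0]$, and we set
$$\Psi_s(a,y)=\E\prod_jd_j^{\,s},\qquad
L(a,y)=\E\sum_j\log d_j=\partial_s\Psi_s(a,y)\big|_{s=0}.$$

\begin{lemma}\label{hol}
$\Psi_s(a,y)$ is holomorphic in $(s,a,y)\in\C\times\D$.
\end{lemma}

\section{Connection with the multivariate Bessel function}

Let $C_\lambda$ be the Jack polynomials with parameter $1/\theta$
\cite{macdonald,stanley}, normalised by
$\sum_{|\lambda|=m}C_\lambda(x)=(\tr x)^m$. They have non-negative coefficients.
Setting the last variable to zero gives the same polynomial in $n-1$ variables,
or zero if $\lambda$ has $n$ parts. Put
$$\Omega_\lambda=\frac{C_\lambda}{C_\lambda(1,\ldots,1)},\qquad
[r]_\lambda=\prod_{(i,j)\in\lambda}\big(r+j-1-\theta(i-1)\big),$$
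and, summing over partitions with at most $n$ parts,
$$J(a,x)=\sum_\lambda\frac{\Omega_\lambda(a)C_\lambda(x)}{|\lambda|!},\qquad
F_r(a,x)=\sum_\lambda[r]_\lambda\frac{\Omega_\lambda(a)C_\lambda(x)}{|\lambda|!}.$$
Both are unchanged when $a$ and $x$ are exchanged. We will use three known
facts.

{\em Translation} \cite{oo}: $J(a+t,x)=e^{t\tr x}J(a,x)$ for scalar $t$.

{\em Restriction} \cite[Section 6]{oo}, \cite{anderson}: if $x\in\R^n$, $w$ is a
Dirichlet vector and $x^\circ$ lists the zeros of
$\sum_iw_i\prod_{j\ne i}(u-x_j)$, then
\begin{equation}\label{corner}
\E\,\Omega_\lambda(x^\circ)=\Omega_\lambda(x)
\end{equation}
for $\lambda$ with fewer than $n$ parts. On the left, $\Omega_\lambda$ is
normalised in $n-1$ variables.

{\em Laplace transform} \cite{bf,br}: for $r>(n-1)\theta$, let $\omega_r$ be the
measure on $\R_+^n$ with density proportional to
$\prod_ix_i^{r-1-(n-1)\theta}\prod_{i<j}|x_i-x_j|^{2\theta}$, scaled so that
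$\int e^{-\tr x}d\omega_r=1$. Then, for $y\in(0,\infty)^n$,
\begin{equation}\label{laplace}
\int J(y,-x)\,C_\lambda(x)\,\omega_r(dx)=[r]_\lambda\,C_\lambda(1/y)\prod_jy_j^{-r}.
\end{equation}

Since $\tr a-\tr a^\circ=\sum_iw_ia_i$, the first two facts give the branching
rule
\begin{equation}\label{branch}
J(a,(x,x_0))=\E\big[e^{x_0\sum_iw_ia_i}J(a^\circ,x)\big].
\end{equation}
Iterating it, we see that for real arguments $J(a,x)$ is an average of
exponentials $e^{a\cdot v}$ with $\|v\|\le\|x\|$.

\begin{lemma}\label{ids}
For all $r\in\C$, the series $F_r(x,v)$ converges when $\|x\|\|v\|<1$. For
scalar $t$ we have, as power series in $x$,
\begin{equation}\label{mob}
F_r\Big(\frac{x}{1+tx},\,v+t\Big)=\prod_i(1+tx_i)^r\,F_r(x,v).
\end{equation}
For large real $z$,
\begin{equation}\label{det}
\mu_{a,b}\Big[\prod_i(z-c_i)^{-r}\Big]
=\prod_j(z-b_j)^{-r}\,F_r\Big(a,\frac1{z-b}\Big).
\end{equation}
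\end{lemma}
{\em Proof.} Suppose first that $r>(n-1)\theta$. For real $a,y$ with
$\|a\|<\min y$, put
$$\Phi(a,y)=\int J(a,x)J(y,-x)\,\omega_r(dx).$$
On $\R_+^n$ the series for $J(a,x)$ is dominated by $e^{\|a\|\tr x}$, and
$J(y,-x)e^{\|a\|\tr x}=J(y-\|a\|,-x)$ is integrable. So (\ref{laplace}) may be
applied term by term, giving
\begin{equation}\label{phi}
\Phi(a,y)=\prod_jy_j^{-r}F_r(a,1/y).
\end{equation}

By translation, $\Phi(a+t,y+t)=\Phi(a,y)$ for large $y$. With $v=1/y$ this reads
$$F_r\Big(a+t,\frac v{1+tv}\Big)=\prod_j(1+tv_j)^rF_r(a,v),$$
which is (\ref{mob}) with the arguments exchanged.

Translation also gives
\begin{equation}\label{phi2}
\Phi(a,z-b)=\int e^{-z\tr x}J(a,x)J(b,x)\,\omega_r(dx).
\end{equation}
For $b=0$ the right side is $\int J(z-a,-x)\,\omega_r(dx)=\prod_i(z-a_i)^{-r}$,
whence
\begin{equation}\label{binom}
\sum_\lambda[r]_\lambda\,C_\lambda(c)\,u^{|\lambda|}/|\lambda|!=\prod_i(1-uc_i)^{-r}.
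\end{equation}
For general $b$, expand
$J(a,x)J(b,x)=\sum_\lambda\mu_{a,b}[\Omega_\lambda]C_\lambda(x)/|\lambda|!$. The
part of degree $m$ is at most $((\|a\|+\|b\|)\tr x)^m/m!$ in modulus, so we may
integrate (\ref{phi2}) degree by degree. By (\ref{laplace}) and (\ref{binom}),
the result is the left side of (\ref{det}).

After removing a factor $z^{-nr}$ from (\ref{det}), all these are identities
between power series whose coefficients are polynomials in $r$. They therefore
hold for all $r$. Finally, $|\Omega_\lambda(x)|\le\|x\|^{|\lambda|}$ and
$|[r]_\lambda|\le[\,|r|+2n\theta]_\lambda$, so convergence follows from
(\ref{binom}).
\enpf

\begin{theorem}\label{conn}
If $a$ and $y$ are real and $4\|a\|<\min y$, then for all $s\in\C$
$$\Psi_s(a,y)=\prod_jy_j^s\,F_{-s}(a,1/y).$$
\end{theorem}
{\em Proof.} We use induction on $n$; the case $n=1$ is (\ref{binom}). Write
$r=-s$, $v=1/y$, $v'=(v_2,\ldots,v_n)$ and $\hat u=u/(1-v_1u)$. Since
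$$\frac1{\hat u-\hat a_i}=(1-v_1u)\,\frac{1-v_1a_i}{u-a_i},$$
the map $u\mapsto\hat u$ carries the row $x^{(1)}$ to $(\hat a)^\circ$, formed
with the same weights. By interlacing, $\|x^{(1)}\|\le\|a\|$.

Apply (\ref{mob}) with $t=-v_1$, then (\ref{corner}), then (\ref{mob}) in $n-1$
variables. The assumption on $a$ ensures that all the series converge, and we
obtain
\begin{align*}
F_r(a,v)&=\prod_i(1-v_1a_i)^{-r}\,F_r\big(\hat a,(0,v'-v_1)\big)\\
&=\prod_i(1-v_1a_i)^{-r}\;\E\,F_r\big((\hat a)^\circ,v'-v_1\big)\\
&=\E\bigg[\bigg(\frac{\prod_j(1-v_1x^{(1)}_j)}{\prod_i(1-v_1a_i)}\bigg)^{r}
F_r(x^{(1)},v')\bigg].
\end{align*}
By (\ref{qy}), the ratio in the last line is $y_1/d_1$. The induction hypothesis,
applied to $x^{(1)}$ and $(y_2,\ldots,y_n)$, completes the proof.
\enpf

Lemma \ref{hol}, formula (\ref{det}) and analytic continuation now give the
following.

\begin{cor}\label{sym}
On $\D$, $\Psi_s(a,y)$ and $L(a,y)$ are symmetric in $y_1,\ldots,y_n$. For real
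$a,b$, and for $z\in\HH$ or $z$ real and large,
\begin{equation}\label{key}
\Psi_s(a,z-b)=\mu_{a,b}\Big[\prod_i(z-c_i)^s\Big],\qquad
L(a,z-b)=\mu_{a,b}\Big[\sum_i\log(z-c_i)\Big].
\end{equation}
\end{cor}

\section{A worked example}

Take $n=2$, with weights $(w,1-w)$ at the first step. Then
$d_1=y_1-wa_1-(1-w)a_2$, and
$$D=q(y_2)=w(y_1-a_1)(y_2-a_2)+(1-w)(y_1-a_2)(y_2-a_1).$$
Exchanging $y_1$ and $y_2$ changes the pivots, but its only effect on $D$ is to
replace $w$ by $1-w$, which has the same law.

Let $a=(p,-p)$ and $b=(p',-p')$. Then $D(z)=z^2-\varrho^2$, where
$$\varrho^2=p^2+p'^2+2pp'(2w-1),\qquad\varrho\ge0,$$
and $N(z)$ is the number of points of $\{\varrho,-\varrho\}$ above $z$. Thus
$\nu_1$ is the law of $\varrho$, and we recover Gegenbauer's product formula for
Bessel functions. For $n\ge3$, $D(z)$ is in general no longer a polynomial in
$z$, which is why we argue with expectations below.

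\section{The density of states}

\begin{lemma}\label{pick}
If $a\in\R^n$ and $y\in\HH^n$, then $\im\partial L/\partial y_j<0$ for every $j$.
\end{lemma}
{\em Proof.} By the symmetry in Corollary \ref{sym} we may take $j=n$. By
(\ref{last}), $\partial L/\partial y_n=\E[1/d_n]$. By Lemma \ref{lag}, applied to
the closed lower half-plane, $\im d_n\ge\im y_n>0$.
\enpf

\begin{theorem}\label{dos}
There is a compactly supported probability measure $\rho_{a,b}$ on $\R$ such
that $\mu_{a,b}[\sum_i\varphi(c_i)]=n\int\varphi\,d\rho_{a,b}$ for all smooth
$\varphi$.
\end{theorem}
{\em Proof.} The function $G(z)=\mu_{a,b}[\sum_i(z-c_i)^{-1}]$ is holomorphic
outside a compact real interval, and $zG(z)\to n$ at infinity. For $z\in\HH$,
(\ref{key}) gives
$$G(z)=\sum_j\frac{\partial L}{\partial y_j}(a,z-b),$$
so $\im G<0$ on $\HH$. By Nevanlinna's theorem, $G/n$ is the Stieltjes transform
of a compactly supported probability measure. Expanding at infinity proves the
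claim for polynomials $\varphi$, and these are dense in $C^\infty(\R)$.
\enpf

The same argument applies to products. Following \cite{gm}, define a linear
functional on symmetric polynomials by
$\mu^\times_{a,b}[\Omega_\lambda]=\Omega_\lambda(a)\Omega_\lambda(b)$. In the
matrix cases it describes the eigenvalues of $AB$.

\begin{theorem}
If $a\in\R^n$ and $b\in(0,\infty)^n$, then
$n^{-1}\mu^\times_{a,b}[\sum_ic_i^m]$, $m\ge0$, is the moment sequence of a
compactly supported probability measure.
\end{theorem}
{\em Proof.} By (\ref{binom}),
$\mu^\times_{a,b}[\prod_i(1-c_i/z)^s]=F_{-s}(a,b/z)$ as series in $1/z$.
Differentiating at $s=0$ and using Theorem \ref{conn}, we find that for large $z$
$$\sum_{m\ge0}\mu^\times_{a,b}\Big[\sum_ic_i^m\Big]z^{-m-1}
=\frac{d}{dz}L(a,z/b)=\sum_j\frac1{b_j}\frac{\partial L}{\partial y_j}(a,z/b).$$
The right side has negative imaginary part on $\HH$, and we conclude as before.
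\enpf

\section{The law of a single eigenvalue}

Let $M$ be the order of the distribution $\mu_{a,b}$, so that it acts
continuously on $C^M(\R^n)$. For real $z$, $0\le k\le n$ and $\re s>M$, the
function
$$f_{z,s,k}(c)=\sum_{|I|=k}\ \prod_{i\in I}(c_i-z)_+^s\prod_{i\notin I}(z-c_i)_+^s$$
is of class $C^M$. It equals $\prod_i|z-c_i|^s$ if exactly $k$ of the $c_i$
exceed $z$, and is zero otherwise.

\begin{theorem}\label{inertia}
If $z$ is real and not of the form $a_i+b_j$, and $\re s\ge M+1$, then
$$\mu_{a,b}[f_{z,s,k}]=\E\big[\,|D(z)|^s;\ N(z)=k\,\big].$$
\end{theorem}
{\em Proof.} Use (\ref{key}) at $z+{\rm i}\epsilon$, and let
$\epsilon\downarrow0$. The function $\prod_i(z+{\rm i}\epsilon-c_i)^s$ converges
in $C^M$, on compact sets, to $\sum_ke^{{\rm i}\pi ks}f_{z,s,k}$. The pivots lie
in $\HH$ by Lemma \ref{lag}, so Lemma \ref{reg} shows that
$\Psi_s\to\E[|D(z)|^se^{{\rm i}\pi sN(z)}]$. Thus, if $g_k(s)$ denotes the
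difference between the two sides of the claimed identity,
$$\sum_{k=0}^ne^{{\rm i}\pi ks}g_k(s)=0.$$
Each $g_k$ is holomorphic for $\re s>M$. For $\re s\ge M+1$ it satisfies
$|g_k(s)|\le K(1+|s|)^MR^{\re s}$, for some constants $K$ and $R$.

Suppose that some $g_k$ is not identically zero, and take the largest such $k$.
Along $s=M+1-{\rm i}t$, as $t\to+\infty$, the relation above gives
$|g_k(s)|=O(t^Me^{-\pi t})$. But $g_k(s)R^{-s}(1+s)^{-M}$ is bounded and
holomorphic in a half-plane, and is not zero. The logarithm of its modulus on
the boundary is therefore integrable against $dt/(1+t^2)$ \cite{koosis}. This
contradicts the exponential decay.
\enpf

\begin{cor}\label{mono}
For real regular $(a,y)$, the law of $N$ is symmetric in $y_1,\ldots,y_n$. On the
regular set it is stochastically decreasing in each $y_j$, and changing a single
$y_j$ alters $\E N$ by at most one.
\end{cor}
{\em Proof.} Apply Theorem \ref{inertia} with $z=0$ and $b=-y$. The left side is
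symmetric in $b$. The right side is holomorphic for $\re s>0$ and tends to
$\Prob(N=k)$ as $s\downarrow0$, because $D$ is bounded and almost surely
non-zero. This proves the symmetry. For the other statements we may then take
$j=n$, where they follow from (\ref{last}).
\enpf

{\em Proof of Theorem \ref{main}:} Outside the finite set $\{a_i+b_j\}$, the
function $z\mapsto\Prob(N(z)\ge k)$ is continuous by Lemma \ref{reg}. It is
non-increasing by Corollary \ref{mono}, applied to one coordinate at a time. By
Lemma \ref{real} it equals $1$ below $\min a+\min b$ and $0$ above
$\max a+\max b$. So it is the tail of a probability measure $\nu_k$ on that
interval.

Summing Theorem \ref{inertia} over the indices $k,\ldots,n$ gives (ii). Corollary
\ref{mono} shows that $\nu_k$ increases with $b$. By (ii) and the identity
$\mu_{a,b}=\mu_{b,a}$, it also increases with $a$. This proves (iii).

Finally, by (\ref{key}) and Theorem \ref{dos},
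\begin{equation}\label{Lrho}
L(a,z-b)=n\int\log(z-t)\,\rho_{a,b}(dt),\qquad z\in\HH.
\end{equation}
Take imaginary parts and let $z$ descend to the real axis. For all but countably
many real $z$, this gives
\begin{equation}\label{EN}
n\,\rho_{a,b}(z,\infty)=\E N(z)=\sum_k\nu_k(z,\infty).
\end{equation}
Hence $n\rho_{a,b}=\sum_k\nu_k$, which is (i).
\enpf

\section{High-temperature version}

In this section $\theta=\gamma/n$. If $\sigma$ is the empirical measure of
$c\in\R^n$, then $M_\sigma$ is $M_c:=\sum_iw_ic_i$ with $w$ a Dirichlet vector,
and (\ref{mk}) reads $\E(z-M_c)^{-\gamma}=\prod_i(z-c_i)^{-\theta}$.

\begin{lemma}\label{conc}
Let $\|a\|,\|b\|\le R$ and $z\ge4R>0$. Then, with $M_a$ and $M_b$ independent,
$$1\le\E(z-M_a-M_b)^{-\gamma}\,
\exp\Big(\gamma\int\log(z-t)\,\rho_{a,b}(dt)\Big)\le e^{\gamma^2/2n}.$$
\end{lemma}
{\em Proof.} By (\ref{branch}), $J(c,(0,\ldots,0,x_0))=\E e^{x_0M_c}$. So
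(\ref{def}) gives $\mu_{a,b}[\E M_c^m]=\E(M_a+M_b)^m$ for all $m$. With
(\ref{key}) this shows that
$$\Psi_{-\theta}(a,z-b)=\E(z-M_a-M_b)^{-\gamma}$$
for large $z$. By analyticity this identity holds for all $z>2R$, and so does
(\ref{Lrho}). The quantity to be estimated is therefore
$$\E\exp\big(-\theta(\log D(z)-\E\log D(z))\big),$$
which is at least $1$ by Jensen's inequality.

For the upper bound, put $y=z-b$ and consider the martingale
$$Z_j=\sum_{l\le j}\log d_l+L\big(x^{(j)},(y_{j+1},\ldots,y_n)\big).$$
It runs from $\E\log D(z)$ to $\log D(z)$. By interlacing, all rows lie in
$[-R,R]$, so all pivots are at least $z-2R$.

For $x,b'\in[-R,R]^m$, (\ref{key}) and analyticity give
$L(x,z-b')=L(b',z-x)$. As in Lemma \ref{pick}, each partial derivative in $x$ is
thus minus the expected reciprocal of a last pivot. It is at most $1/(z-2R)$ in
modulus.

Given $x^{(j-1)}$, any two possible rows $x^{(j)}$ interlace with it, and so lie
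within $\ell^1$-distance $2R$ of each other. Also, $\log d_j$ varies over an
interval of length at most $\log(z/(z-2R))$. Hence $Z_j-Z_{j-1}$ is conditionally
confined to an interval of length $1+\log2<2$. Hoeffding's lemma now gives the
bound $e^{n\theta^2/2}$.
\enpf

{\em Proof of Theorem \ref{high}:} Let $\sigma$ and $\tau$ be supported in
$[-R,R]$, and let $a,b\in\R^n$ consist of their quantiles at the levels
$j/(n+1)$. By (\ref{mk}), the moments of $M_a$ and $M_b$ converge to those of
$M_\sigma$ and $M_\tau$. The measures $\rho_{a,b}$ are supported in $[-2R,2R]$.
By Lemma \ref{conc}, any limit point $\rho$ satisfies
$$\exp\Big(-\gamma\int\log(z-t)\,\rho(dt)\Big)=\E(z-M_\sigma-M_\tau)^{-\gamma},
\qquad z\ge4R.$$
This is the required property, and it determines the moments of $\rho$. So
$\sigma\boxplus_\gamma\tau$ exists, is unique, and is the limit of $\rho_{a,b}$.
Commutativity and associativity are clear from the defining property.
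Monotonicity follows from Theorem \ref{main}(iii).

Suppose that $\tau'$ is within Kolmogorov distance $\delta$ of $\tau$. Let $b'$
be its quantile vector, and put $m=\lceil(n+1)\delta\rceil$. In increasing order,
$b'_j\le b_{j+m}$ for $j\le n-m$. Thus $b'$ is obtained from $b$ by changing $m$
entries and lowering the rest. By Corollary \ref{mono} and (\ref{EN}),
$$\rho_{a,b'}(z,\infty)\le\rho_{a,b}(z,\infty)+m/n .$$
The Lipschitz bound follows on letting $n\to\infty$ and exchanging $\tau$ and
$\tau'$. The Kolmogorov distance is complete and the compactly supported measures
are dense, so the operation extends.
\enpf

\section{Broken lines in a Weyl chamber}

We prove Theorem \ref{joint}(i) in the generality of R\"osler's conjecture. Let
$W$ be a finite reflection group acting on a Euclidean space. Denote its positive
roots, regarded as linear forms, by $R_+$, and its closed chamber by
$\mathcal C$. Let $k\ge0$ be a $W$-invariant multiplicity function. The Dunkl
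operators are
$$T_\xi f(p)=\partial_\xi f(p)+\sum_{\alpha\in R_+}k_\alpha\,\alpha(\xi)\,
\frac{f(p)-f(s_\alpha p)}{\alpha(p)} .$$
The Dunkl kernel $\mathcal E$ is the entire function with
$T_\xi\mathcal E(\cdot,x)=(\xi\cdot x)\,\mathcal E(\cdot,x)$ and
$\mathcal E(0,x)=1$. It satisfies $\mathcal E(wp,wx)=\mathcal E(p,x)$
\cite{dejeu1}. Put $J_W(p,x)=|W|^{-1}\sum_w\mathcal E(wp,x)$. For the symmetric
group with $k=\theta$, this is $J$ \cite{bf}.

Given $a$ and $b$, define a random broken line as follows. It starts at
$X(0)=a$, with velocity $V(0)$ uniform on the orbit $Wb$. For $0\le t<1$ we have
$\dot X=V$, and $V$ jumps to $s_\alpha V$ at rate
\begin{equation}\label{rate}
k_\alpha\Big(\frac1{1-t}-\frac{\alpha(V(t))}{\alpha(X(t))}\Big).
\end{equation}
Roots which vanish on the whole orbit $Wb$ are ignored.

\begin{theorem}\label{path}
If $a+Wb\subset\mathcal C$, then the rates (\ref{rate}) are non-negative, and
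$$J_W(a,x)\,J_W(b,x)=\E\,J_W(X(1),x)\qquad\mbox{for all }x.$$
\end{theorem}
{\em Proof.} Put $m_\alpha=\max_w|\alpha(wb)|$. The orbit is stable under
$s_\alpha$, so the hypothesis gives $\alpha(a)\ge m_\alpha$. Hence
$\alpha(X(t))\ge(1-t)m_\alpha$, and the rate lies in $[0,2k_\alpha/(1-t)]$. The
process is therefore well defined on $[0,1)$. As its speed is constant, the limit
$X(1)$ exists.

Fix $x$, and set
$$U(p,q)=|W|^{-1}\sum_w\mathcal E(p,wx)\,\mathcal E(q,wx).$$
Then $T_\xi^pU=T_\xi^qU$ and $U(s_\alpha p,q)=U(p,s_\alpha q)$. Take $\xi=v$ and
$q=rv$, and write $g(r,p,v)=U(p,rv)$. The equation $T_v^qU=T_v^pU$ becomes
$$\frac{\partial g}{\partial r}=v\cdot\nabla_pg+\sum_{\alpha\in R_+}k_\alpha
\Big(\frac1r-\frac{\alpha(v)}{\alpha(p)}\Big)
\big(g(r,p,s_\alpha v)-g(r,p,v)\big).$$
Thus $g(1-t,X(t),V(t))$ is a bounded martingale on $[0,1)$. Its mean at time zero
is $|W|^{-1}\sum_wU(a,wb)=J_W(a,x)J_W(b,x)$. As $t\uparrow1$ it converges to
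$U(X(1),0)=J_W(X(1),x)$.
\enpf

For the symmetric group, with $a$ ordered, the hypothesis is exactly that of
Theorem \ref{joint}(i). The broken line is a random version of a Littelmann path
\cite{littelmann}, and (\ref{rate}) is a continuous analogue of the folding
weights in Yip's alcove-walk formula \cite{yip}. The device of differentiating
$\mathcal E$ along a ray goes back to \cite{dejeu1}.

\section{Perturbations of rank two}

For $x\in\R^n$, $t\in\R$ and $g\in\R_+^n$, let $x\oplus tg$ denote the eigenvalues
of $\diag(x)+t\sqrt g\sqrt g^{\,T}$. They are the zeros of
$$\prod_i(u-x_i)\Big(1-t\sum_i\frac{g_i}{u-x_i}\Big).$$
The rank-one formula below is known (compare \cite{fr}); a proof is included in
the appendix.

\begin{lemma}\label{one}
If $t>0$ and the $g_i$ are independent Gamma$(\theta)$ variables then, as power
series in $x$,
$$\E\,J(a\oplus tg,x)=J(a,x)\prod_i(1-tx_i)^{-\theta}.$$
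\end{lemma}

We also need a theorem of Szeg\H o, in the form given by Scott and Sokal
\cite{ss}: for $\theta\ge\frac12$, the function
$(\sum_l\prod_{m\ne l}x_m)^{-\theta}$ is the Laplace transform of a positive
measure on $\R_+^n$. After rescaling the coordinates we find that, for any
positive $\epsilon_1,\ldots,\epsilon_n$ with sum one, there is a random
$g\in\R_+^n$ with
\begin{equation}\label{szego}
\E e^{-\delta\cdot g}=\Big(\sum_l\epsilon_l\prod_{m\ne l}(1+\delta_m)\Big)^{-\theta}.
\end{equation}
By homogeneity, $\tr g$ is Gamma$((n-1)\theta)$ and is independent of
$\hat g=g/\tr g$.

Suppose that $a$ has distinct entries. Let $w$ be a Dirichlet vector, $e=\sqrt w$
and $H=\diag(a)+b_1ee^T$. Let $\kappa$ be the eigenvalues of $H$, and let
$\epsilon_l$ be the squared coordinates of $e$ in its eigenbasis. Given $w$,
choose $g$ according to (\ref{szego}), and put $c=\kappa\oplus b_2\hat g$.

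\begin{theorem}\label{two}
If $\theta\ge\frac12$ and $b=(b_1,b_2,0,\ldots,0)$, then
$\mu_{a,b}[f]=\E f(c)$ for all symmetric polynomials $f$.
\end{theorem}

Theorem \ref{joint}(ii) follows, by translation in $b$ and weak limits in $a$.

\medskip
{\em Proof.} We first reduce to integer $\beta$. The value $f(c)$ is a polynomial
in $a,b,w$ and the sums $\sum_l\hat g_l\kappa_l^j$. For a polynomial $\varphi$,
put $\delta_l=\varphi(\kappa_l)$ in (\ref{szego}). The bracket becomes
$e^T\operatorname{adj}(1+\varphi(H))e$. This is even in each $e_i$, so it is a
polynomial in $w$.

Given $w$, the joint moments of the sums $\sum_lg_l\kappa_l^j$ are therefore
polynomials in $\theta,a,b,w$. It follows that $\E f(c)$ is a polynomial in
$(a,b)$ whose coefficients are rational in $\theta$. The same is true of
$\mu_{a,b}[f]$. So we may assume that $\beta=2\theta$ is an integer.

Consider triples $X=(X_{11},X_{12},X_{22})\in\R\times\R^\beta\times\R$, with
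$$\det X=X_{11}X_{22}-|X_{12}|^2,\qquad
\langle X,Y\rangle=X_{11}Y_{11}+2X_{12}\cdot Y_{12}+X_{22}Y_{22},$$
and write ${\bf 1}=(1,0,1)$. The group $O(\beta+1)$ acts by rotating
$(\frac12(X_{11}-X_{22}),X_{12})$. It preserves $\bf 1$ and both forms, and every
triple can be rotated to a diagonal one.

Take independent $\xi_i\ge0$ and $\eta_i\in\R^\beta$, $1\le i\le n$, where
$\xi_i^2$ is Gamma$(\theta)$ and $\eta_i$ is centred Gaussian with covariance
$\frac12I$. Put $Y_i=(\xi_i^2,\xi_i\eta_i,|\eta_i|^2)$. A Gaussian integration
gives $\E e^{-\langle X,Y_i\rangle}=\det({\bf 1}+X)^{-\theta}$ for small $X$, so
the law of $Y=(Y_i)$ is rotation-invariant. For a triple $t$, define the
polynomial
$$\chi^Y_t(u)=\prod_i(u-a_i)\,\big(1-\langle t,G\rangle+\det t\,\det G\big),
\qquad G=\sum_i\frac{Y_i}{u-a_i}.$$

If $t=(t_1,0,t_2)$, the last factor equals
\begin{equation}\label{fact}
(1-t_1G_{11})\Big(1-t_2\Big[G_{22}+\frac{t_1|G_{12}|^2}{1-t_1G_{11}}\Big]\Big).
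\end{equation}
By the Sherman--Morrison formula, the square bracket is
$\sum_l|\tilde\eta_l|^2/(u-\kappa_l)$. Here $\kappa$ lists the eigenvalues of
$\diag(a)+t_1\xi\xi^T$, and $\tilde\eta$ is $\eta$ written in the corresponding
eigenbasis. The $|\tilde\eta_l|^2$ are independent Gamma$(\theta)$ variables,
independent of $\xi$. For $t_1,t_2>0$, two applications of Lemma \ref{one} give
\begin{equation}\label{twice}
\E\,J(\mbox{zeros of }\chi_t^Y,\,x)=J(a,x)\prod_{i,j}(1-t_jx_i)^{-\theta}.
\end{equation}

Now write $\xi=r_1e$ and $\eta_i=e_i\zeta+r_2\hat\eta_i$, where $e$ and
$\hat\eta$ have unit norm and $\sum_ie_i\hat\eta_i=0$. Then $(r_1,\zeta,r_2)$ is
independent of $\hat Y_i=(e_i^2,e_i\hat\eta_i,|\hat\eta_i|^2)$, $1\le i\le n$.
Moreover $Y_i=\Lambda\hat Y_i$, where
$$\Lambda X=\big(r_1^2X_{11},\ \ r_1X_{11}\zeta+r_1r_2X_{12},\ \
|\zeta|^2X_{11}+2r_2\,\zeta\cdot X_{12}+r_2^2X_{22}\big).$$
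Both $\Lambda$ and its adjoint $\Lambda^*$ multiply $\det$ by $r_1^2r_2^2$, so
$\chi_t^Y=\chi^{\hat Y}_{\Lambda^*t}$.

The map $\Lambda$ is a continuous function of $S=\sum_iY_i=\Lambda{\bf 1}$, and
$S$ has full support in the cone $\{X_{11}>0,\ \det X>0\}$. The conditional law
of $Y$ given $S$ thus has a continuous version, which is necessarily equivariant
under rotations. At $S={\bf 1}$ it is the law of $\hat Y$. Hence $\hat Y$ is
rotation-invariant in law.

For $y=(y_1,0,y_2)$, let $R_{a,y}f$ be the expectation of $f$ at the zeros of
$\chi_y^{\hat Y}$. By rotation-invariance it is a symmetric polynomial in
$(y_1,y_2)$. The vector $(r_2^2|\hat\eta_l|^2)$, written in the eigenbasis of $H$,
has Laplace transform $\det(1+\diag(\delta)|_{e^\perp})^{-\theta}$, which is
(\ref{szego}). So (\ref{fact}) shows that $R_{a,y}f=\E f(c)$ when
$(y_1,y_2)=(b_1,b_2)$.

Let $y$ now be the diagonal form of $\Lambda^*t$, and identify it with
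$(y_1,y_2,0,\ldots,0)$. Its law does not depend on $a$, and it is independent of
$\hat Y$. The left side of (\ref{twice}) equals $\E\,R_{a,y}J(\cdot,x)$. For
$a=0$ the zeros of $\chi_y^{\hat Y}$ are the entries of $y$, so
\begin{equation}\label{cauchy}
\E\,J(y,x)=\prod_{i,j}(1-t_jx_i)^{-\theta}.
\end{equation}
Comparing (\ref{twice}) and (\ref{cauchy}) with (\ref{def}), we see that
$$\E\big[R_{a,y}f-\mu_{a,y}[f]\big]=0\qquad\mbox{for all }t_1,t_2>0.$$
By (\ref{cauchy}) and the Cauchy identity for Jack polynomials
\cite[VI.10]{macdonald}, $\E\,C_\lambda(y)$ is a non-zero multiple of
$C_\lambda(t_1,t_2)$ whenever $\lambda$ has at most two parts. A symmetric
polynomial in $(y_1,y_2)$ whose expectation vanishes for all $t$ is therefore
zero. Hence $R_{a,y}f=\mu_{a,y}[f]$.
\enpf

\section{Concluding remarks}

{\em 1. What remains open:} The matrix in Lemma \ref{real} depends on $z$, and we
have not identified a coupling of $N(z)$ and $N(z')$ which matches $\mu_{a,b}$.
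Outside the range of Theorem \ref{path} the rates (\ref{rate}) can be negative.
The construction of Section 9 relies on the existence of a spin factor of every
dimension, which is special to $2\times2$ blocks. Conjecture \ref{conj} is thus
still open for general spectra.

{\em 2. The extreme temperatures:} As $\theta\to\infty$ the weights become equal,
insertion becomes polar differentiation, and $D(z)$ becomes the finite free
convolution of two polynomials. Lemma \ref{pick} then reduces to a proof of
Walsh's theorem. As $\theta\to0$ each insertion deletes a uniformly chosen entry,
and the eigenvalues become $a_i+b_{\pi(i)}$ for a uniform permutation $\pi$.

{\em 3. Starlike functions:} For a probability measure $\sigma$ on the unit
circle, $z\exp(-\gamma\int\log(1-z\zeta)\,\sigma(d\zeta))$ is the general
starlike function of order $1-\gamma/2$. In these terms, positivity of the
multiplicative $\gamma$-convolution on the circle is the statement that
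prestarlike functions are closed under the Hadamard product \cite{rusch}. For
$\gamma=2$ this is the P\'olya--Schoenberg conjecture, proved in \cite{rss}. The
existence part of Theorem \ref{high} can presumably also be reached from there by
a scaling limit, although we have not seen the connection made. Theorem
\ref{main} may be viewed as a finite-$n$ statement which lies between that result
and Walsh's.

\section*{Appendix}

{\em Proof of Lemma \ref{reg}:} Suppose that no entry of the current row $x$
equals any of the remaining letters. Then the pivot, and the value of $q$ at each
later letter, are linear forms in $w$ with non-zero coefficients. Almost surely
none of them vanishes, so the same assumption holds at the next step.

The moduli of the coefficients of $q$ sum to at most $(1+|y|)\prod_i(1+|x_i|)$.
By Jensen's formula this sum bounds $|d|\prod_j\max(1,|x'_j|)$. Hence
$$|d|\prod_j(1+|x'_j|)\le2^{m-1}(1+|y|)\prod_i(1+|x_i|),$$
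and iteration gives the bound on $D$.

For continuity, run the algorithm with the same weights for $y$ and for a
sequence converging to $y$. At each step, list the perturbed row in the order
which brings it closest to the unperturbed one. This does not affect laws, since
the next weights are exchangeable and independent of the past. The unperturbed
pivots are non-zero, so by continuity of zeros the rows and pivots converge almost
surely.
\enpf

{\em Proof of Lemma \ref{real}:} Let $A$ be real symmetric with eigenvalues $x$,
and suppose that the first basis vector has squared coordinates $w$ in its
eigenbasis. Write $A$ in blocks of sizes $1$ and $m-1$. Then $y-A_{11}=d$, and
$$\det\big(\diag(y,u,\ldots,u)-A\big)=\det(u-A)+(y-u)\det(u-A_{22})=q(u).$$
The left side is also $d\,\det(u-A')$, where $A'=A_{22}+A_{21}A_{12}/d$. So $x'$
is the spectrum of the real symmetric matrix $A'$. One step of elimination turns
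$\diag(y_1,\ldots,y_m)-A$ into $\diag(y_2,\ldots,y_m)-A'$. A rotation of the last
$m-1$ coordinates leaves $d$, $x'$ and $w$ unchanged, and allows us to prescribe
the next weights. The lemma follows by induction.
\enpf

{\em Proof of Lemma \ref{lag}:} It is enough to treat one step. By convexity
$d\in y-K$, so $d\ne0$. By (\ref{qy}), $y$ is not a zero of $q$. The map
$\psi(u)=1/(u-y)$ takes $K\cup\{\infty\}$ onto a closed disc. If $u$ is a zero of
$q$ other than the $x_i$, then
$$\sum_i\frac{w_i}{\psi(u)-\psi(x_i)}=(u-y)\sum_iw_i\frac{y-x_i}{u-x_i}=0.$$
As in the Gauss--Lucas theorem, $\psi(u)$ lies in the convex hull of the points
$\psi(x_i)$. Hence $u\in K$.
\enpf

{\em Proof of Lemma \ref{hol}:} We argue by induction, using
$$\Psi_s(a,y)=\E\big[d_1^{\,s}\,\Psi_s(x^{(1)},(y_2,\ldots,y_n))\big].$$
Near a point of $\D_\phi$, the pivot $d_1$ is bounded away from zero, uniformly in
$w$. By Lemma \ref{lag}, $(x^{(1)},y_2,\ldots,y_n)$ then stays in a compact subset
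of the corresponding domain for $n-1$. The inner function is holomorphic and
symmetric in $x^{(1)}$, so it is holomorphic in the coefficients of $q/d_1$. For
fixed $w$ these are holomorphic in $(a,y_1)$. The integrand is therefore
holomorphic and locally bounded, uniformly in $w$.
\enpf

{\em Proof of Lemma \ref{one}:} Put $x_0=1/t$, and let $x$ be real with
$\|x\|<x_0$. Apply (\ref{branch}) to $e^{-x_0T}J((a,T),(x,x_0))$, in each of its
two arguments. With a Dirichlet vector of length $n+1$, this gives
$$\E\Big[e^{-x_0\sum_{i\le n}w_i(T-a_i)}J\big((a,T)^\circ,x\big)\Big]
=\E\Big[e^{-T\sum_{i\le n}w_i(x_0-x_i)}J\big(a,(x,x_0)^\circ\big)\Big].$$
Multiply by $T^{n\theta}$, substitute $w_i=tg_i/T$, and let $T\to\infty$. Then
$(a,T)^\circ\to a\oplus tg$ and $(x,x_0)^\circ\to x$.

By interlacing, the $\ell^1$-distance from $(a,T)^\circ$ to $a$ is
$\sum_{i\le n}w_i(T-a_i)$. By the remark after (\ref{branch}), $\log J(\cdot,x)$
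is $\|x\|$-Lipschitz for this distance. So the region $\sum_{i\le n}w_i>\frac12$
contributes an exponentially small amount, and dominated convergence applies on
the rest. Up to a common constant, the two limits are $\E J(a\oplus tg,x)$ and
$J(a,x)\prod_i(1-tx_i)^{-\theta}$. For small $x$ the series for $J$ can be
integrated term by term.
\enpf

\end{document}
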